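\documentclass[12pt]{amsart}
\usepackage{amssymb, enumerate}
\usepackage{xy} \xyoption{all}
\DeclareMathOperator{\Cu}{Cu}
\DeclareMathOperator{\PZ}{PZ}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\eu}{eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\newcommand{\K}{{\mathcal{K}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\N}{{\mathbb{N}}}
\newcommand{\CP}{{\mathbb{CP}}}
\newcommand{\Cs}{{$C^*$-algebra}}
\newcommand{\ep}{{\varepsilon}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{corol}[lem]{Corollary}
\newtheorem{theor}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{defi}[lem]{Definition}
\theoremstyle{definition}
\newtheorem{pargr}[lem]{}
\newtheorem{rema}[lem]{Remark}

\begin{document}

\title[Comparison of open projections]{Comparison of open projections beyond separability and stable rank one}
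\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in every \Cs{}, tracial comparison of positive elements is equivalent to Murray-von Neumann comparison of their open projections. Ortega, R\o rdam and Thiel proved this in the separable case, and they left open whether Cuntz comparison agrees with Blackadar comparison in simple, stably finite \Cs s. We show that it does not. There is a unital, simple AH-algebra with a unique tracial state and stable rank two in which the Blackadar relation on a single Cuntz class contains a copy of every countable pre-ordered set. In a second such algebra, without the bound on the stable rank, the largest element of the Cuntz semigroup is represented by a hereditary sub-\Cs{} that is not stable.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
A positive element $a$ of a \Cs{} $A$ determines a hereditary sub-\Cs{} $\overline{aAa}$, a Hilbert module $\overline{aA}$, and an open projection $p_a$ in $A^{**}$. Ortega, R\o rdam and Thiel, \cite{ORT}, translated three comparison relations between these pictures. The finest one is due to Blackadar, \cite{Bla}. It corresponds to embedding of Hilbert modules, and to the comparison of open projections studied by Peligrad and Zsid\'o, \cite{PZ}. Next comes Cuntz comparison, and the coarsest relation is comparison by traces. By \cite[Theorem 5.8]{ORT}, tracial comparison of $a$ and $b$ is Murray-von Neumann comparison of $p_a$ and $p_b$, provided that $A$ is separable.

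We first remove the separability assumption (Theorem \ref{thm:traces}). The larger of the two projections may even be an arbitrary open projection, while the smaller one in general may not. The proof is short, and it reuses part of the argument in \cite{ORT}.

Most of the paper concerns the gap between the two finer relations. Coward, Elliott and Ivanescu, \cite{CEI}, showed that there is no gap when $A$ has stable rank one, and Robert, \cite{Rob}, obtained the same conclusion from almost stable rank one. Brown and Ciuperca, \cite{BC}, separated the two relations in a stably finite \Cs. Robert and Tikuisis, \cite{RT}, found Cuntz equivalent modules over a commutative \Cs{} neither of which embeds in the other. These algebras have many ideals. The case of \emph{simple}, stably finite \Cs s was left open in \cite[6.2]{ORT}, and we know of no earlier solution.

We show that all of the statements in question fail in a unital, simple AH-algebra with a unique tracial state and with stable rank two, the least possible value (Theorem \ref{thm:main}). A single Cuntz class of this algebra contains continuum many Hilbert modules none of which embeds in another, and also continuum many non-isomorphic modules that all embed in each other. More generally, it realizes every countable pre-order. A variation of the construction (Theorem \ref{thm:infty}) gives a negative answer to the question, studied by Bosa in \cite{Bosa}, whether all representatives of the largest element of the Cuntz semigroup of a simple, stably finite \Cs{} are stable.

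Two known ideas enter the construction. The use of a fixed point theorem to produce non-trivial fields of Hilbert spaces over infinite dimensional compact convex sets goes back to Dixmier and Douady, \cite{DD}; a related module appears in recent work of Ravnanger, R\o rdam and Toyota, \cite{RRT}. The connecting maps, and the use of Euler classes to carry an obstruction into a simple limit, are due to Villadsen, \cite{Vil}; see also R\o rdam, \cite{Ror}, and Toms, \cite{Toms}. What we add is an obstruction to embeddings that survives the addition of any bundle with non-zero Euler class (Proposition \ref{prop:dependent}), and a way of placing modules of infinite rank inside a unital limit of finite stable rank (Section \ref{sec:AH}).

\section{Comparison of positive elements}\label{sec:prelim}

\noindent
We fix notation and list the results from \cite{ORT} that we use. For $a \in A^+$ put $\her(a) = \overline{aAa}$ and $E_a = \overline{aA}$, and let $p_a \in A^{**}$ be the range projection of $a$. Write $a \cong b$ if $\her(a) = \her(b)$. For an open projection $p$ put $A_p = pA^{**}p \cap A$. Between projections in a von Neumann algebra, $\precsim$ and $\sim$ denote the Murray-von Neumann relations.

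\begin{defi}[Blackadar and Cuntz comparison]
Let $a,b \in A^+$. Write $a \precsim_s b$ if some $x \in A$ satisfies $x^*x \cong a$ and $xx^* \in \her(b)$, and write $a \sim_s b$ if $x$ can be chosen with $xx^* \cong b$. Write $a \precsim b$ if $x_n^*bx_n \to a$ for some sequence $\{x_n\}$ in $A$, and write $a \approx b$ if $a \precsim b \precsim a$.
\end{defi}

\noindent
These relations are preserved by $^*$-homomorphisms, and they may be computed in any hereditary sub-\Cs{} that contains $a$ and $b$. Also, $a \precsim_s b$ implies $a \precsim b$. By \cite[Propositions 4.3 and 4.6]{ORT}, $a \precsim_s b$ holds if and only if there is an inner product preserving module map $E_a \to E_b$, and $a \sim_s b$ holds if and only if there is a surjective such map.

\begin{pargr}[A pointwise criterion]\label{pargr:pointwise}
Let $Y$ be a compact Hausdorff space, let $\K = \K(\ell^2)$, and let $b \in C(Y,\K)^+$. By Dini's theorem, an element $v \in C(Y,\K)$ belongs to $E_b$ if and only if $v(y)\ell^2 \subseteq \overline{b(y)\ell^2}$ for all $y \in Y$; cf.\ \cite[Section 2]{RT}. For positive $v$ this is also equivalent to $v \in \her(b)$.
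\end{pargr}

\begin{pargr}[Comparison by traces]\label{pargr:traces}
Let $T(A)$ be the set of lower semicontinuous tracial weights on $A$. For $\tau \in T(A)$ and an open projection $p$ put
$$d_\tau(p) = \sup\{\tau(e) : e \in A_p^+,\ \|e\| \le 1\},$$
and put $d_\tau(a) = d_\tau(p_a)$ for $a \in A^+$. This is the usual dimension function. Write $p \precsim_{\tr} q$, respectively $p \sim_{\tr} q$, if $d_\tau(p) \le d_\tau(q)$, respectively $d_\tau(p) = d_\tau(q)$, for all $\tau \in T(A)$, and likewise for positive elements. Note that $d_\tau(p) = \sup\{d_\tau(a) : a \in A_p^+\}$.

Every normal tracial weight $\omega$ on $A^{**}$ restricts to some $\tau \in T(A)$, and then $\omega(p) = d_\tau(p)$ by normality. Conversely, for every \Cs{} $A$, each $\tau \in T(A)$ extends to a normal tracial weight on $A^{**}$, by \cite[Proposition 5.2]{ORT}. Thus $p \precsim_{\tr} q$ if and only if $\omega(p) \le \omega(q)$ for all normal tracial weights $\omega$ on $A^{**}$.
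\end{pargr}

\section{Comparison of open projections by traces}

\noindent
In \cite{ORT}, separability serves to bound the size of the whole bidual. We show that it is enough to bound the size of one projection in terms of the other. The finite case of the next lemma is handled as in \cite[Proposition 5.7]{ORT}, and the facts about projections that we use are found in \cite[Chapters 6 and 8]{KR}.

\begin{lem}\label{lem:vN}
Let $p$ and $q$ be projections in a von Neumann algebra $M$ such that $\omega(p) \le \omega(q)$ for all normal tracial weights $\omega$. If $p \le \bigvee_{n=1}^\infty p_n$ for some projections $p_n \precsim q$, then $p \precsim q$.
\end{lem}

\begin{proof}
Take a central projection $z$ such that $zq$ is finite and $(1-z)q$ is properly infinite or zero. The projections $p_n' = \bigvee_{i \le n} p_i - \bigvee_{i<n} p_i$ are pairwise orthogonal with sum $\bigvee_n p_n$, and $p_n' \precsim p_n \precsim q$ by Kaplansky's formula. Since $(1-z)q$ is the sum of a sequence of copies of itself, we get $(1-z)p \precsim (1-z)q$.

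Suppose that $zp \not\precsim zq$. The comparison theorem gives a central projection $z' \le z$ and a projection $q'$ with $z'q \sim q' \le z'p$ and $f := z'p - q' \ne 0$. The assumption on the $p_n$ shows that $p$ lies under the central support of $q$, so $f$ lies under the central support $z''$ of $q'$. Hence $f$ and $q'$ have non-zero equivalent subprojections $f_0$ and $f_1$. The finite algebra $q'Mq'$ has a normal tracial state that is non-zero on $f_1$. Extend it to a normal tracial weight $\omega$ on $M$ that vanishes on $(1-z'')M$. Then $\omega(q) = \omega(q') = 1$, whereas $\omega(p) \ge \omega(q') + \omega(f_0) > 1$. This is a contradiction.
\end{proof}

\begin{theor}\label{thm:traces}
Let $A$ be any \Cs, and let $p$ and $q$ be open projections in $A^{**}$.
\begin{enumerate}
\item Suppose that $p \le p_c$ for some positive element $c$ in the closed ideal generated by $A_p$. Then $p \precsim q$ if and only if $p \precsim_{\tr} q$.
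\item In general, $p \precsim_{\tr} q$ if and only if $p_a \precsim q$ for all $a \in A_p^+$.
\item For all $a,b \in A^+$,
$$p_a \precsim p_b \iff a \precsim_{\tr} b, \qquad p_a \sim p_b \iff a \sim_{\tr} b.$$
\end{enumerate}
\end{theor}

\begin{proof}
(i): The ``only if'' part follows from \ref{pargr:traces}. Assume that $p \precsim_{\tr} q$, and let $I$ be the closed ideal generated by $A_q$. The weight $\tau$ that is zero on $I^+$ and infinite elsewhere belongs to $T(A)$. As $d_\tau(p) \le d_\tau(q) = 0$, we have $A_p \subseteq I$, and so $c \in I$. Thus $c$ lies in the closed linear span of countably many elements $x_nb_ny_n$ with $x_n,y_n \in A$ and $b_n \in A_q$. Let $p_n$ be the range projection of $x_nq$. Then $p_n \precsim q$ and $p \le p_c \le \bigvee_n p_n$. By \ref{pargr:traces} and Lemma \ref{lem:vN}, $p \precsim q$.

Part (i) applies to every projection of the form $p_a$, with $c = a$. This gives (ii), by the formula for $d_\tau(p)$ in \ref{pargr:traces}. It also gives (iii), since mutually subequivalent projections in a von Neumann algebra are equivalent.
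\end{proof}

\begin{rema}
The hypothesis in (i) holds for all open projections when $A$ is simple and $\sigma$-unital. It cannot be dropped, nor moved from $p$ to $q$. Indeed, let $A = \K(H)$ with $H$ non-separable, let $p = 1$, and let $q = p_b$ with $b$ of infinite rank. Then $d_\tau(p) = d_\tau(q) = \infty$ for all non-zero $\tau \in T(A)$, but $p \not\precsim q$.
\end{rema}

\section{Positive elements over spaces of Gram matrices}

\noindent
In this section we construct the commutative models for our examples. Let $\delta_1, \delta_2, \dots$ be the standard basis of $\ell^2$, and let $P_k$ be the projection onto $\C^k = \mathrm{span}\{\delta_1, \dots, \delta_k\}$, with $P_0 = 0$. Put $\Lambda = \diag(2^{-1}, 2^{-2}, \dots)$ and $h = \Lambda^2$. Elements of $\K$ are also viewed as constant functions.

\begin{defi}[Gram matrices]
Let $J \subseteq \N = \{1,2,\dots\}$. Cutting $\N$ after each element of $J$ divides it into intervals, called the \emph{blocks} of $J$. Let $\Omega_J$ be the set of positive semidefinite matrices $g = (g_{ij})_{i,j \in \N}$ such that $g_{ii} = 1$ for all $i$, and $g_{ij} = 0$ whenever $i \ne j$ lie in the same block. Put
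$$w_J(g) = (2^{-i-j}g_{ij})_{i,j \in \N}, \qquad g \in \Omega_J.$$
\end{defi}

\noindent
Since $|g_{ij}| \le 1$, the set $\Omega_J$ is compact and metrizable in the topology of entrywise convergence, and $w_J \in C(\Omega_J,\K)^+$. We shall use the two sets
$$J_1 = \{1\}, \qquad J_2 = \{1,4,9,16,\dots\}.$$

\begin{lem}\label{lem:models}
In $C(\Omega_{J_1},\K)$ we have $w_{J_1} \precsim_s h \precsim_s w_{J_1}$. In $C(\Omega_{J_2},\K)$ we have $w_{J_2} \precsim_s h \precsim w_{J_2}$.
\end{lem}

\begin{proof}
Since $h$ is strictly positive, $w_J \precsim_s h$ for every $J$. Let $P_I$ be the coordinate projection of a block $I$. Then $x = w_J^{1/2}P_I$ satisfies $x^*x = P_Ih$ and $xx^* \in \her(w_J)$, so $P_Ih \precsim_s w_J$. The set $J_1$ has an infinite block $I$, and $h \sim_s P_Ih$. The set $J_2$ has arbitrarily long blocks, so $P_kh \precsim w_{J_2}$ for all $k$, and hence $h \precsim w_{J_2}$.
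\end{proof}

\noindent
We write $\eu(W)$ for the Euler class of a complex vector bundle $W$ in integral cohomology; see \cite{MS}. Pull-backs of bundles are not indicated in the notation. The following is a fibred form of Brouwer's fixed point theorem.

\begin{lem}\label{lem:brouwer}
Let $V$ be a Hermitian vector bundle over a closed manifold, with closed unit disc bundle $\mathbb{D}$. Let $W$ be a complex vector bundle over $\mathbb{D}$ with $\eu(W) \ne 0$. Let $f$ and $s$ be continuous sections over $\mathbb{D}$ of $V$ and $W$, respectively, with $\|f\| < 1$ everywhere. Then $f(x) = x$ and $s(x) = 0$ for some $x \in \mathbb{D}$.
\end{lem}

\begin{proof}
For $t \in [0,1]$, the section $\sigma_t(x) = (x - tf(x), ts(x))$ of $V \oplus W$ has no zeros on the sphere bundle $\mathbb{S}$. Hence $\sigma_0$ and $\sigma_1$ have the same relative Euler class in $H^*(\mathbb{D},\mathbb{S})$. That of $\sigma_0$ is the product of the Thom class of $V$ with $\eu(W)$, which is non-zero by the Thom isomorphism theorem. Therefore $\sigma_1$ has a zero.
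\end{proof}

\noindent
The next proposition says that a section spanned by the first $l$ generators leaves no room for $l$ further independent sections, even after a bundle with non-zero Euler class has been added.

\begin{prop}\label{prop:dependent}
Let $l \in J$, and let $\eta$ be a complex vector bundle over a closed connected manifold $Z$ with $\eu(\eta) \ne 0$. Let $\xi_0, \dots, \xi_l \colon \Omega_J \times Z \to \ell^2$ be continuous, with $\xi_0$ taking values in $\C^l$, and let $\zeta_0, \dots, \zeta_l$ be continuous sections of $\eta$ over $\Omega_J \times Z$. Then at some point $(g,z)$ the vectors
$$\big(w_J(g)^{1/2}\xi_i(g,z),\ \zeta_i(g,z)\big) \in \ell^2 \oplus \eta_z, \qquad i = 0, \dots, l,$$
are linearly dependent.
\end{prop}

\begin{proof}
By compactness, linear independence at all points would persist under small uniform perturbations of the $\xi_i$. We may therefore assume that all $\xi_i$ take values in $\C^{l+n} = \C^l \oplus \C^n$ for some $n \ge 1$. Let $\Delta$ be the set of linear contractions $x \colon \C^l \to \C^n$. Because $l \in J$, the matrix
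$$g_x = \begin{pmatrix} 1_l & x^* & 0 \\ x & 1_n & 0 \\ 0 & 0 & 1 \end{pmatrix}$$
belongs to $\Omega_J$, and we restrict everything to $\Delta \times Z$ along $x \mapsto g_x$. Write $\Lambda\xi_i = (\xi_i', \beta_i) \in \C^l \oplus \C^n$, and put $\alpha_i = (\xi_i', \zeta_i) \in \C^l \oplus \eta$. Note that $\beta_0 = 0$.

It suffices to find a point $(x,z)$, scalars $\lambda_0, \dots, \lambda_l$ that are not all zero, and $u \in \C^l$ such that, at this point,
\begin{equation}\label{eq:goal}
\sum_{i=0}^l \lambda_i\alpha_i = (u,0), \qquad \sum_{i=0}^l \lambda_i\beta_i = -xu, \qquad \|xu\| = \|u\|.
\end{equation}
Indeed, we then have $\sum \lambda_i\zeta_i = 0$, and $\xi = \sum \lambda_i\xi_i$ satisfies $\Lambda\xi = (u,-xu)$, whence
$$\|w_J(g_x)^{1/2}\xi\|^2 = \langle g_x\Lambda\xi, \Lambda\xi\rangle = \|u\|^2 - \|xu\|^2 = 0.$$

If $\alpha_0$ has a zero, then \eqref{eq:goal} holds there with $u = 0$ and with scalars $1,0,\dots,0$. Otherwise $Q = (\C^l \oplus \eta)/\C\alpha_0$ is a vector bundle over $\Delta \times Z$. It has the same Chern classes as $\eta$, and it has rank $l-1+r$, where $r$ is the rank of $\eta$.

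Let $L \subseteq \C^l$ be the tautological line bundle over $\CP^{l-1}$, and let $\mathbb{D}$ be the disc bundle of $V = \Hom(L,\C^n)$ over $\CP^{l-1} \times Z$. A point of $\mathbb{D}$ consists of a line $L$, a contraction $x \colon L \to \C^n$, and a point $z \in Z$. Extending $x$ by zero on $L^\perp$ gives a continuous map $\mathbb{D} \to \Delta \times Z$. Put $W = \Hom(L,Q)$ over $\mathbb{D}$, and let $t = c_1(L^*)$. Since $t^l = 0$,
$$\eu(W) = \sum_{i=0}^r c_i(\eta)\, t^{l-1+r-i} = \eu(\eta)\, t^{l-1},$$
which is non-zero in $H^*(\mathbb{D}) = H^*(\CP^{l-1} \times Z)$ by the K\"unneth theorem.

Define sections $\beta$ of $V$ and $s$ of $W$ over $\mathbb{D}$ by
$$\beta(\lambda) = \sum_{i=1}^l \lambda_i\beta_i, \qquad s(\lambda) = \sum_{i=1}^l \lambda_i\alpha_i - (\|\beta\|\lambda, 0) + \C\alpha_0,$$
for $\lambda = (\lambda_1, \dots, \lambda_l) \in L$. Here $\|\beta\|$ is the norm of $\beta$ at the given point. For $\ep > 0$, Lemma \ref{lem:brouwer} with $f = -\beta/(\|\beta\| + \ep)$ gives a point of $\mathbb{D}$ at which $s = 0$ and $\beta = -(\|\beta\| + \ep)x$. By compactness of $\mathbb{D}$ there is a point at which $s = 0$ and $\beta = -\|\beta\|x$. At this point choose a unit vector $\lambda \in L$, and put $u = \|\beta\|\lambda$. Then $\beta(\lambda) = -xu$ and $\|xu\| = \|\beta\| = \|u\|$. The equation $s(\lambda) = 0$ provides a scalar $\lambda_0$ such that \eqref{eq:goal} holds.
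\end{proof}

\section{A simple AH-algebra}\label{sec:AH}

\noindent
Fix a non-empty compact metrizable space $X$ and integers $1 \le k_0 < k_1 < \cdots$. From these data we build a simple \Cs{} $B$, following Villadsen \cite{Vil}, together with a map $\Phi \colon C(X,\K)^+ \to B^+$.

\begin{pargr}[The inductive system]
Define integers $r_n$ and $d_n$ by
$$r_0 = 0, \qquad d_{n+1} = r_n + k_n, \qquad r_{n+1} = r_n + d_{n+1}.$$
Put $Z_n = \CP^{d_1} \times \cdots \times \CP^{d_n}$, a manifold of real dimension $2r_n$, and put $X_n = X \times Z_n$. For $z \in \CP^{d_n}$ let $\gamma_n(z)$ be the projection of $\C^{d_n+1}$ onto the line $z$. Choose a sequence in $X \times \prod_{j \ge 1} \CP^{d_j}$ all of whose tails are dense, and let $y_n = (x_n,z_n) \in X_n$ be the image of its $n$th term, $n \ge 0$. Put
$$H_0 = \ell^2, \qquad H_{n+1} = H_n \oplus (H_n \otimes \C^{d_{n+1}+1}), \qquad B_n = C(X_n, \K(H_n)),$$
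and define injective $^*$-homomorphisms $\varphi_n \colon B_n \to B_{n+1}$ by
$$\varphi_n(f)(y,z) = f(y) \oplus \big(f(y_n) \otimes \gamma_{n+1}(z)\big), \qquad y \in X_n,\ z \in \CP^{d_{n+1}}.$$
Let $B$ be the inductive limit, and regard each $B_n$ as a subalgebra of $B$. We also regard $H_0 \subseteq H_1 \subseteq \cdots$ as subspaces of each other via the first summands.

Let $C_n \subseteq B_n$ consist of the functions that depend only on the coordinate in $Z_n$. Then $C_n \subseteq C_{n+1}$, and this inclusion doubles the rank of a projection. Let $e \in C_0$ be the constant projection $P_4$, and put $A = eBe$ and $A_n = eB_ne$.
\end{pargr}

\begin{lem}\label{lem:algebra}
The \Cs{} $A$ is a unital, simple AH-algebra with a unique tracial state, and $B \cong A \otimes \K$. If $k_n = n+1$ for all $n$, then $r_n < 2^{n+1}$, and $A$ has stable rank at most two.
\end{lem}

\begin{proof}
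Let $f \in B_n$ be non-zero. For some $m \ge n$, the image of $y_m$ in $X_n$ is a point where $f$ does not vanish. Then $f$ vanishes nowhere as an element of $B_j$, for each $j > m$, so it is full in these algebras. Thus $B$ is simple. It is stable, being an inductive limit of separable stable \Cs s, \cite[Corollary 4.1]{HR}. Hence $B \cong A \otimes \K$ by Brown's theorem, \cite{Bro}.

The algebra $A$ is the limit of the unital homogeneous algebras $A_n$, so it has a tracial state. For $f \in A_n$ let $\tr_n(f) \in C(X_n)$ be the normalized fibrewise trace. Then
$$\tr_{n+1}(f)(y,z) = \tfrac12\big(\tr_n(f)(y) + \tr_n(f)(y_n)\big),$$
so the oscillation of $\tr_m(f)$ tends to zero as $m \to \infty$. Every tracial state on $A_m$ is an average of the values of $\tr_m$. Thus the tracial state on $A$ is unique.

If $k_n = n+1$, then $r_n = 2^{n+1} - n - 2$. Embed $X$ in $[0,1]^\N$, and let $X^{(i)}$ be its image in $[0,1]^i$. Let $A_n^{(i)} \subseteq A_n$ consist of the functions that factor through $X^{(i)} \times Z_n$. These unital subalgebras increase with both $i$ and $n$, and their union is dense in $A$. If $Y$ is compact and metrizable and $p \in C(Y,\K)$ is a projection of constant rank $R$ with $\dim Y \le 2R$, then $pC(Y,\K)p$ has stable rank at most two, by \cite{Nis}. Here $e$ has rank $R = 2^{n+2}$, and $\dim(X^{(n)} \times Z_n) \le n + 2r_n \le 2R$. So each $A_n^{(n)}$ has stable rank at most two, and hence so does $A$.
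\end{proof}

\begin{pargr}[A homomorphism into $B$]
Define $^*$-homomorphisms $\iota_n \colon C(X,\K) \to B_n$ and $\rho_n \colon \K \to C_{n+1}$ by
$$\iota_n(a)(x,z) = a(x) \oplus 0, \qquad \rho_n(t) = 0 \oplus (t \otimes \gamma_{n+1}),$$
where $a(x)$ and $t$ act on $H_0 \subseteq H_n$. In $B$ we have the orthogonal decomposition
\begin{equation}\label{eq:split}
\iota_n(a) = \iota_{n+1}(a) + \rho_n(a(x_n)).
\end{equation}
It follows that $\rho_0, \dots, \rho_{n-1}$ and $\iota_n$ have pairwise orthogonal ranges.

Let $\widehat{X} = (X \times \{0\}) \cup \{(x_j,2^{-j}) : j \ge 0\}$, a compact subset of $X \times [0,1]$, and put $D = C(\widehat{X},\K)$. An element of $D$ is a pair $(a,t)$, where $a \in C(X,\K)$ and $t = (t_j)_{j \ge 0}$ is a sequence in $\K$ with $\|t_j - a(x_j)\| \to 0$. The maps
$$\Psi_n \colon D \to B_n, \qquad \Psi_n(a,t) = \iota_n(a) + \sum_{j<n} \rho_j(t_j),$$
are $^*$-homomorphisms. By \eqref{eq:split}, the successive differences are the pairwise orthogonal elements $\rho_n(t_n - a(x_n))$, which tend to zero. So $\Psi_n$ converges pointwise to a $^*$-homomorphism $\Psi \colon D \to B$. Note that $\iota_n(a) = \Psi(a^{[n]})$, where $a^{[n]} = (a,t)$ with $t_j = 0$ for $j < n$ and $t_j = a(x_j)$ for $j \ge n$.

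For $a \in C(X,\K)^+$ put
$$\widehat{a} = \big(a, (\widehat{a}_j)_{j \ge 0}\big), \qquad \widehat{a}_j = P_{k_j}a(x_j)P_{k_j} + 2^{-j}P_{k_j}.$$
This belongs to $D^+$ because $a(X)$ is a compact subset of $\K$. The range projection of $\widehat{a}_j$ is $P_{k_j}$, whatever $a$ is. Finally, put
$$\Phi(a) = \Psi(\widehat{a}), \qquad \Phi_n(a) = \Psi_n(\widehat{a}).$$
\end{pargr}

\begin{lem}\label{lem:Phi}
Let $a,b \in C(X,\K)^+$.
\begin{enumerate}
\item If $a \precsim_s b$, then $\Phi(a) \precsim_s \Phi(b)$. If $a \precsim b$, then $\Phi(a) \precsim \Phi(b)$.
\item The projections $f_n = \iota_n(P_{k_n} - P_{k_{n-1}})$, where $n \ge 0$ and $k_{-1} = 0$, are pairwise orthogonal, and $\Phi(h) \cong \sum_n 2^{-n}f_n$.
\item We have $\Phi_n(b)(x,z) = b(x) \oplus c(z)$, where the range of $c$ is a vector bundle $\eta_n \subseteq H_n \ominus H_0$ over $Z_n$ with $\eu(\eta_n) \ne 0$.
\end{enumerate}
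\end{lem}

\begin{proof}
(i): It suffices to compare $\widehat{a}$ and $\widehat{b}$ in $D$. Suppose that $v^*v \cong a$ and $vv^* \in \her(b)$. Choose scalars $\ep_j \to 0$ such that $v_j = P_{k_j}v(x_j)P_{k_j} + \ep_jP_{k_j}$ is invertible in $P_{k_j}\K P_{k_j}$. By \ref{pargr:pointwise}, the element $(v,(v_j))$ of $D$ witnesses that $\widehat{a} \precsim_s \widehat{b}$.

Suppose next that $\|v^*bv - a\| < \ep$. For all large $j$, the operator $v_j = v(x_j)$ satisfies $\|v_j^*\widehat{b}_jv_j - \widehat{a}_j\| < \ep$. For the finitely many other $j$, choose $v_j$ with $v_j^*\widehat{b}_jv_j = \widehat{a}_j$. Then $\widetilde{v} = (v,(v_j)) \in D$ satisfies $\|\widetilde{v}^*\,\widehat{b}\,\widetilde{v} - \widehat{a}\| \le \ep$.

(ii): The projections $(P_{k_n} - P_{k_{n-1}})^{[n]}$ in $D$ are pairwise orthogonal. Their sum with weights $2^{-n}$ has the same range projection as $\widehat{h}$ at each point of $\widehat{X}$. Now use \ref{pargr:pointwise} and apply $\Psi$.

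(iii): Here $c = \sum_{j<n} \rho_j(\widehat{b}_j)$, and its range projection is $\eta_n = \sum_{j<n} \rho_j(P_{k_j})$. We have
$$\eta_{n+1} = \eta_n \oplus \big((\eta_n(z_n) + P_{k_n}) \otimes \gamma_{n+1}\big).$$
By induction, $\eta_n$ has rank $r_n$ and is isomorphic to $d_1\gamma_1 \oplus \cdots \oplus d_n\gamma_n$. Its Euler class is $\prod_j c_1(\gamma_j)^{d_j}$, which generates the top cohomology group of $Z_n$.
\end{proof}

\noindent
We shall twice use a standard fact, \cite[Chapter 9]{Hus}: over a finite complex of dimension at most $2r$, a complex vector bundle of rank $R$ embeds in every bundle of rank at least $R + r$.

\begin{lem}\label{lem:inside}
If $k_n = n+1$ for all $n$, then each $\Phi(a)$ is Blackadar equivalent in $B$ to an element of $A^+$.
\end{lem}

\begin{proof}
Each $f_n$ has rank one in $C_n$. We choose pairwise orthogonal projections $f_n' \le e$, with $f_n'$ equivalent to $f_n$ in $C_n$. Given $f_0', \dots, f_{n-1}'$, the projection $e - \sum_{j<n} f_j'$ in $C_n$ has rank $2^{n+2} - (2^{n+1} - 2) > r_n$. It therefore dominates a copy $f_n'$ of $f_n$. By Lemma \ref{lem:Phi},
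$$\Phi(a) \precsim_s \Phi(h) \cong \sum_n 2^{-n}f_n \sim_s \sum_n 2^{-n}f_n' \in \her(e).$$
Thus $\Phi(a) \precsim_s e$, which is the assertion.
\end{proof}

\section{Blackadar comparison within a Cuntz class}

\noindent
We now show that the obstruction from Proposition \ref{prop:dependent} survives in $B$. In the next two results we assume that a closed and open subset $Y$ of $X$ is identified with some $\Omega_J$, and that $a,b \in C(X,\K)^+$ satisfy
$$a|_Y = \kappa h, \qquad b|_Y = \kappa w_J$$
for some constant $\kappa > 0$. Let $\chi$ be the indicator function of $Y$, and put $e_n = \iota_n(\chi P_1)$. By \eqref{eq:split}, the projections $e_n$ decrease.

\begin{lem}\label{lem:obstruction}
Let $l \in J$. Let $s_0 \in B_m$ be such that the $H_0$-component of $s_0(y)\delta_1$ lies in $\C^l$ for all $y \in X_m$, and put $u_0 = \Phi(b)^{1/2}s_0$. Then for all $u_1, \dots, u_l \in E_{\Phi(b)}$ and all $N$,
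$$\big\| (e_Nu_i^*u_je_N)_{i,j=0}^l - \diag(e_N, \dots, e_N) \big\| \ge 1.$$
\end{lem}

\begin{proof}
Suppose that the norm is less than $1$. After a small perturbation of $u_1, \dots, u_l$ we may assume that $u_i = \Phi(b)^{1/2}s_i$ with $s_i \in \bigcup_n B_n$. Choose $n \ge \max\{m,N\}$ so large that all $s_i$ lie in $B_n$, and that the norm remains less than $1$ when $u_i^*u_j = s_i^*\Phi(b)s_j$ is replaced by $s_i^*\Phi_n(b)s_j$. Compress by $e_n \le e_N$ and evaluate at a point $y \in Y \times Z_n$. Since $e_n(y) = P_1$, the Gram matrix of the vectors
$$\Phi_n(b)(y)^{1/2}s_i(y)\delta_1, \qquad i = 0, \dots, l,$$
has distance less than $1$ from the identity. These vectors are thus linearly independent for every $y \in Y \times Z_n$.

By Lemma \ref{lem:Phi} (iii) they have the form $(w_J^{1/2}\xi_i, \zeta_i)$, where $\zeta_i$ is a section of $\eta_n$ and $\xi_i$ is $\kappa^{1/2}$ times the $H_0$-component of $s_i\delta_1$. The connecting maps do not change the vector $s_0\delta_1$, so $\xi_0$ takes values in $\C^l$. This contradicts Proposition \ref{prop:dependent}.
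\end{proof}

\begin{prop}\label{prop:distinguish}
If $J$ is infinite, then $\Phi(a) \not\precsim_s \Phi(b)$. If $1 \in J$, then $\Phi(a) \not\sim_s \Phi(b)$.
\end{prop}

\begin{proof}
For $i \ge 1$ let $\epsilon_i \in \K$ be the matrix unit that sends $\delta_1$ to $\delta_i$, and put $v_i = \iota_i(\chi\epsilon_i) = \Psi((\chi\epsilon_i)^{[i]})$. Since $a$ has dense range at each point of $Y$, and $k_j \ge i$ for $j \ge i$, it follows from \ref{pargr:pointwise} that $v_i \in E_{\Phi(a)}$. Moreover,
$$v_i^*v_i = e_i, \qquad v_i^*v_j = 0 \quad (i \ne j), \qquad \|\Phi(a)v_i\| \le \sup_{y \in \widehat{X}} \|\widehat{a}(y)\delta_i\| \to 0.$$
The last statement implies that $v^*v_i \to 0$ for every $v \in E_{\Phi(a)}$.

Let $J$ be infinite, and suppose that $\Theta \colon E_{\Phi(a)} \to E_{\Phi(b)}$ preserves inner products. Choose $m$ and $s \in B_m$ with $\|\Theta v_1 - \Phi(b)^{1/2}s\| < 1/3$. With respect to $H_m = H_0 \oplus H_0^\perp$ we have $(P_l \oplus 1)s \to s$ in norm as $l \to \infty$. So for some $l \in J$, the elements $s_0 = (P_l \oplus 1)s$ and $u_0 = \Phi(b)^{1/2}s_0$ satisfy $\|\Theta v_1 - u_0\| < 1/3$. Put $N = l+1$ and $u_i = \Theta v_{i+1}$ for $1 \le i \le l$. The row $R = ((\Theta v_1)e_N, \dots, (\Theta v_{l+1})e_N)$ satisfies $R^*R = \diag(e_N, \dots, e_N)$, and it is within $1/3$ of the row $(u_0e_N, \dots, u_le_N)$. The norm in Lemma \ref{lem:obstruction} is therefore at most $2/3 + 1/9 < 1$, a contradiction.

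Now let $1 \in J$, and suppose that $\Theta \colon E_{\Phi(a)} \to E_{\Phi(b)}$ is an isomorphism. Put $s_0 = 2\kappa^{-1/2}\iota_0(P_1)$ and $u_0 = \Phi(b)^{1/2}s_0$. On $Y$ we have $P_1bP_1 = (\kappa/4)P_1$, and a computation in $D$ gives
$$\|e_Nu_0^*u_0e_N - e_N\| = \|(4/\kappa)\,e_N\Phi(b)e_N - e_N\| \le (4/\kappa)\,2^{-N}.$$
The element $u_1 = \Theta v_N$ satisfies $u_1^*u_1 = e_N$, and $u_0^*u_1 = (\Theta^{-1}u_0)^*v_N$ tends to zero as $N \to \infty$. For large $N$ this contradicts Lemma \ref{lem:obstruction} with $l = 1$.
\end{proof}

\begin{theor}\label{thm:main}
There is a unital, simple AH-algebra $A$ with a unique tracial state and stable rank two that contains positive elements $a_{S,T}$, indexed by the pairs of subsets $S,T \subseteq \N$, with the following properties:
\begin{enumerate}
\item all the $a_{S,T}$ are Cuntz equivalent;
\item $a_{S,T} \precsim_s a_{S',T'}$ if and only if $S \subseteq S'$;
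\item $a_{S,T} \sim_s a_{S',T'}$ if and only if $S = S'$ and $T = T'$.
\end{enumerate}
\end{theor}

\begin{proof}
For $j \in \N$ let $Y_j$ be a copy of $\Omega_{J_2}$, and let $Y_j'$ be a copy of $\Omega_{J_1}$. Let $X$ be the one-point compactification of the disjoint union of all these spaces, and take $k_n = n+1$. Define $b_{S,T} \in C(X,\K)^+$ to be zero at infinity, and by
$$b_{S,T}|_{Y_j} = \begin{cases} 2^{-j}h, & j \in S, \\ 2^{-j}w_{J_2}, & j \notin S, \end{cases} \qquad
b_{S,T}|_{Y_j'} = \begin{cases} 2^{-j}h, & j \in T, \\ 2^{-j}w_{J_1}, & j \notin T. \end{cases}$$
By Lemma \ref{lem:inside} there are $a_{S,T} \in A^+$ with $a_{S,T} \sim_s \Phi(b_{S,T})$. As $A$ is hereditary in $B$, it suffices to verify (i)--(iii) for the elements $\Phi(b_{S,T})$.

By Lemma \ref{lem:models}, any two of the $b_{S,T}$ are Cuntz equivalent on each $Y_j$ and each $Y_j'$. Each is the norm limit of its restrictions to finite unions of these sets, so they are Cuntz equivalent in $C(X,\K)$. Lemma \ref{lem:Phi} (i) now gives (i).

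If $S \subseteq S'$, then $b_{S,T} \precsim_s b_{S',T'}$ on each $Y_j$ and each $Y_j'$, by Lemma \ref{lem:models}. Scale the witnesses to have norm at most $2^{-j}$ and add them. By \ref{pargr:pointwise} the sum witnesses that $b_{S,T} \precsim_s b_{S',T'}$, and hence $\Phi(b_{S,T}) \precsim_s \Phi(b_{S',T'})$. If instead $j \in S \setminus S'$, then the first part of Proposition \ref{prop:distinguish}, with $Y = Y_j$, shows that this relation fails. This proves (ii).

Blackadar equivalence forces $S = S'$ by (ii). If $j$ belongs to exactly one of $T$ and $T'$, then the second part of Proposition \ref{prop:distinguish}, with $Y = Y_j'$, rules it out. This proves (iii).

By Lemma \ref{lem:algebra} it only remains to exclude stable rank one. In that case Cuntz equivalent countably generated Hilbert modules would be isomorphic, by \cite[Theorem 3]{CEI}, contrary to (i) and (iii).
\end{proof}

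\begin{corol}\label{cor:preorder}
Let $A$ be as in Theorem \ref{thm:main}, and let $(P,\le)$ be a countable pre-ordered set. There are Cuntz equivalent elements $a_i \in A^+$, $i \in P$, no two of which are Blackadar equivalent, such that $a_i \precsim_s a_j$ if and only if $i \le j$.
\end{corol}

\begin{proof}
Identify $P$ with a subset of $\N$. Let $a_i = a_{S,T}$, where $S = \{j \in P : j \le i\}$ with respect to the given pre-order, and $T = \{i\}$.
\end{proof}

\noindent
When the sequence $\{k_n\}$ grows fast, the same phenomena occur at the top of the Cuntz semigroup.

\begin{theor}\label{thm:infty}
There is a unital, simple AH-algebra $A$ with a unique tracial state, and there are $a_1,a_2 \in (A \otimes \K)^+$, both Cuntz equivalent to a strictly positive element of $A \otimes \K$, such that:
\begin{enumerate}
\item $\her(a_1)$ contains a non-zero stable hereditary sub-\Cs, but is not itself stable;
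\item $\her(a_2)$ contains no non-zero stable hereditary sub-\Cs.
\end{enumerate}
\end{theor}

\begin{proof}
Let $X$ be the disjoint union of $\Omega_{J_1}$ and $\Omega_{J_2}$. Since $r_n$ depends only on $k_0, \dots, k_{n-1}$, we can define $k_n = k_{n-1} + 2^{n+2} + r_n$ recursively. Then the rank of $f_n$ in $C_n$ exceeds that of $e$ by $r_n$, so $f_n$ dominates a copy of $e$. Hence $E_{\Phi(h)} \cong \bigoplus_n f_nB$ has $\ell^2(eB)$ as an orthogonal summand.

Since $B$ is simple and separable, $\ell^2(E) \cong \ell^2(B)$ for every non-zero countably generated Hilbert $B$-module $E$, by \cite[Proposition 7.4]{Lan}. Kasparov's stabilization theorem therefore gives $E_{\Phi(h)} \cong \ell^2(B)$. If $c \in B^+$ is non-zero and $\her(c) \cong \K(E_c)$ is stable, then $E_c \cong \ell^2(E_c) \cong \ell^2(B)$. Thus $\her(c)$ is non-zero and stable if and only if $c \sim_s \Phi(h)$. In particular, the strictly positive elements of $B \cong A \otimes \K$ are Blackadar equivalent to $\Phi(h)$.

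For $i = 1,2$ let $b_i$ be $w_{J_i}$ on $\Omega_{J_i}$ and $h$ on the other part of $X$, and put $a_i = \Phi(b_i)$. By Lemmas \ref{lem:models} and \ref{lem:Phi}, we have $a_1 \approx a_2 \approx \Phi(h)$ and $\Phi(h) \precsim_s a_1$. By Proposition \ref{prop:distinguish}, $\Phi(h) \not\sim_s a_1$ and $\Phi(h) \not\precsim_s a_2$. Since every hereditary sub-\Cs{} of $B$ has the form $\her(c)$, these statements are (i) and (ii).
\end{proof}

\section{Summary and applications}

\noindent
Let $\precsim_{\PZ}$ and $\precsim_{\Cu}$ be the Peligrad-Zsid\'o and the Cuntz comparison of open projections, as defined in \cite[Section 3]{ORT}. For positive elements $a$ and $b$ of an arbitrary \Cs{} we now have
$$\xymatrix@M=5pt{
a \precsim_s b \ar@{<=>}[r] \ar@{=>}[d] & p_a \precsim_{\PZ} p_b \ar@{=>}[d] \\
a \precsim b \ar@{<=>}[r] \ar@{=>}[d] & p_a \precsim_{\Cu} p_b \ar@{=>}[d] \\
a \precsim_{\tr} b \ar@{<=>}[r] & p_a \precsim p_b
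}$$
and likewise for the corresponding equivalence relations. The upper two rows are \cite[Propositions 4.6 and 4.13]{ORT}, and the bottom row is Theorem \ref{thm:traces}.

\begin{pargr}[The simple, stably finite case]\label{pargr:simple}
The question in \cite[6.2]{ORT} concerns the implications
$$a \precsim b \Rightarrow a \precsim_s b, \qquad a \approx b \Rightarrow a \sim_s b, \qquad a \precsim_s b \precsim_s a \Rightarrow a \sim_s b,$$
and their counterparts for open projections. All of them fail in the algebra of Theorem \ref{thm:main}, which is stably finite because it is simple and has a tracial state. Letting $S$ run through an antichain of cardinality $2^{\aleph_0}$ gives continuum many Cuntz equivalent open projections that are pairwise incomparable for $\precsim_{\PZ}$. Fixing $S$ and varying $T$ gives continuum many open projections that dominate each other for $\precsim_{\PZ}$, no two of which are PZ-equivalent. In particular, stable rank one cannot be replaced by stable rank two in the theorem of Coward, Elliott and Ivanescu, even for simple AH-algebras with a unique trace.
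\end{pargr}

\begin{pargr}[The largest element of the Cuntz semigroup]
The elements $a_1$ and $a_2$ of Theorem \ref{thm:infty} represent the largest element of $\Cu(A)$, and neither generates a stable hereditary sub-\Cs. Bosa, \cite[Theorem 2.6]{Bosa}, showed that stability of all such representatives is equivalent to cancellation of small elements at infinity, a property studied by Bosa and Petzka in \cite{BP}. This property can therefore fail for a unital, simple AH-algebra.
\end{pargr}

\begin{pargr}[A remaining question]
Our examples leave open whether the theorem of Coward, Elliott and Ivanescu has a converse for simple algebras. We do not know whether a simple, stably finite \Cs{} must have stable rank one if the implications in \ref{pargr:simple} hold in its stabilization.
\end{pargr}

\end{document}
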